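# A finite-difference energy and a short proof of Molinet's attractor theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet proved that the weakly damped, forced cubic Schrödinger equation on the circle has a global attractor in $L^2$, and that this attractor is compact in $H^2$. We prove the full theorem from two energy estimates. The first uses a finite-difference version of the classical energy, which is finite on $L^2$. The second is a linear estimate, applied to differences of a trajectory. The only space-time estimate needed is the $L^4$ bound that comes with the construction of the flow.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\gamma>0$, $\kappa=\pm1$ and $f\in L^2(\mathbb T)$. The equation
$$u_t+\gamma u+iu_{xx}+i\kappa|u|^2u=f \tag{1}$$
generates a continuous group $S(t)$ on $L^2=L^2(\mathbb T)$; see Proposition 1.

**Theorem** (Molinet [12]). *There is a nonempty, compact, connected subset $\mathcal A$ of $H^2(\mathbb T)$ such that $S(t)\mathcal A=\mathcal A$ for all $t\in\mathbb R$ and, for every bounded set $X\subset L^2$,*
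$$\lim_{t\to+\infty}\ \sup_{u_0\in X}\operatorname{dist}_{L^2}(S(t)u_0,\mathcal A)=0 .$$

### Previous results

Ghidaglia [7] constructed weak attractors for data in $H^1$ and $H^2$. Wang [16] showed that they attract strongly, and Goubet [8] proved their additional regularity. Goubet and Molinet [9] constructed the attractor in $L^2(\mathbb R)$ using Kato smoothing, which is unavailable on the circle. Later smoothing arguments treat other settings, such as third-order dispersion [11] and higher defocusing powers in $H^1$ [10].

To our knowledge, [12] contains the only previous proof of the theorem. That proof has three stages:

1. It identifies weak limits of solutions, using [13]. These solve a modified equation, because the flow is not weakly continuous.
2. It obtains compactness in $L^2$ by Ball's energy argument.
3. It splits each solution by means of two auxiliary equations. Three series of estimates in Bourgain spaces then give decay of one part, an $H^2$ bound for the other, and compactness in $H^2$.

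### What is new

The contribution is the proof. Write $\partial_hu=(u(\cdot+h)-u)/h$. We construct an explicit functional, defined on $L^2$, for which the classical $H^1$ energy estimate works with $\partial_h$ in place of $\partial_x$. It gives
$$\|\partial_hS(t)u_0\|_{L^2}\le C\bigl(1+e^{-\gamma t}\|\partial_hu_0\|_{L^2}\bigr),\qquad t\ge0,\quad 0<h\le1, \tag{2}$$
where $C$ depends only on $\gamma$ and on $L^2$ bounds for $u_0$ and $f$. This one inequality yields the attractor and bounds it in $H^1$.

A linear estimate, used twice, then shows that
$$\mathcal A-g\ \text{ is bounded in }H^3,\qquad\text{where } g=(\gamma+i\partial_x^2)^{-1}f\in H^2. \tag{3}$$
Compactness in $H^2$ follows from Rellich's theorem.

The proof uses no Bourgain spaces, no analysis of weak limits, no splitting of the flow and no earlier result on attractors.

Several ideas have precedents. Our functional is modelled on the energy used in [7]. Correcting a quadratic quantity by a higher-order term is the modified energy method [6, 14]. The double integral in our correction is a physical-space counterpart of the double mean value formula, as used in [3]. Deducing regularity by comparing a trajectory with its time shifts is familiar from work of Chueshov and Lasiecka [5, Theorem 4.17]. The function $g$ is also subtracted in [12].

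### Notation and the flow

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$, $\|\cdot\|=\|\cdot\|_2$, and $\langle u,v\rangle=\operatorname{Re}\int_{\mathbb T}u\bar v$. Sobolev norms are $\|u\|_{H^s}=\|(1-\partial_x^2)^{s/2}u\|$.

We need Bourgain's $L^2$ well-posedness theorem [1] with damping and forcing added. The appendix recalls the standard proof.

**Proposition 1.** *For $u_0,f\in L^2$, equation (1) has a unique solution $u\in C(\mathbb R;L^2)\cap L^4_{\rm loc}(\mathbb R\times\mathbb T)$ with $u(0)=u_0$. It depends continuously on $(u_0,f)$ in $C([-T,T];L^2)$ for every $T$, and it is smooth if $u_0$ and $f$ are. Moreover,*
$$\|u(t)\|\le e^{-\gamma t}\|u_0\|+|1-e^{-\gamma t}|\,\|f\|/\gamma . \tag{4}$$
*If $\|u_0\|\le R$ and $\|f\|\le\gamma R$, then for all $t\ge 0$,*
$$\|u(t)\|\le R,\qquad \int_t^{t+1}\|u(s)\|_4^4\,ds\le C(\gamma,R). \tag{5}$$

Fix $R>\|f\|/\gamma$, and let $B$ be the closed ball of radius $R$ about $0$ in $L^2$. By (4), $S(t)B\subset B$ for $t\ge0$, and $B$ absorbs every bounded set. Unless stated otherwise, constants $C$ depend only on $\gamma$ and $R$.

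## 2. The finite-difference energy

Fix $0<h\le1$. Define an averaging operator and its adjoint by
$$Mu(x)=\frac1h\int_0^hu(x+s)\,ds,\qquad M^*u(x)=\frac1h\int_0^hu(x-s)\,ds .$$
Then $\partial_h=\partial_xM$. Our substitute for $\|u\|_\infty^2$ is
$$\mu=\mu(u)=\bigl\|M(|u|^2)\bigr\|_\infty .$$
The function $M(|u|^2)$ has mean $\|u\|^2/2\pi$. Its derivative $\partial_h(|u|^2)$ has $L^1$ norm at most $2\|u\|\|\partial_hu\|$. Hence
$$\mu\le\|u\|^2+2\|u\|\,\|\partial_hu\|. \tag{6}$$

Our substitute for $\int|u|^4$ is
$$Q(u)=\frac1{h^2}\operatorname{Re}\int_0^h\!\!\int_0^hG(r,s)\,dr\,ds,$$
where
$$G(r,s)=\int_{\mathbb T}u(x+r)\,\bar u(x)\,u(x+s)\,\bar u(x+r+s-h)\,dx .$$
Let $Q'(u)[v]$ denote the derivative of $Q(u+\varepsilon v)$ at $\varepsilon=0$, with $\varepsilon$ real.

**Lemma 2.** *For smooth $u,v$ and conjugate exponents $p,p'$,*
$$|Q(u)|\le\mu\|u\|^2,\qquad |Q'(u)[v]|\le4\mu\|u\|_p\|v\|_{p'}, \tag{7}$$
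*and*
$$Q'(u)[iu_{xx}]=4\bigl\langle\partial_h(i|u|^2u),\partial_hu\bigr\rangle. \tag{8}$$

*Proof.* For fixed $r$, put $\alpha(x)=u(x+r)\bar u(x)$ and $\beta(x)=u(x)\bar u(x+r-h)$. Then
$$\frac1h\int_0^hG(r,s)\,ds=\int_{\mathbb T}\alpha\,M\beta .$$
With a dot denoting the derivative in the direction $v$, this expression has derivative $\int(\dot\alpha\,M\beta+\dot\beta\,M^*\alpha)$. By Cauchy–Schwarz, $|M\beta|\le\mu$ and $|M^*\alpha|\le\mu$. By Hölder, $\|\alpha\|_1\le\|u\|^2$ and $\|\dot\alpha\|_1,\|\dot\beta\|_1\le2\|u\|_p\|v\|_{p'}$. Averaging in $r$ gives (7).

For (8), write $u=\sum c_ke^{ikx}$, so that
$$G(r,s)=2\pi\sum_{k,a,b}c_{k+a}\,\bar c_{k+a+b}\,c_{k+b}\,\bar c_k\;e^{i(ar+bs+kh)} .$$
Differentiating in the direction $iu_{xx}$ multiplies each term by
$$-i\bigl((k+a)^2-(k+a+b)^2+(k+b)^2-k^2\bigr)=2iab .$$
Thus $\dot G=-2i\,\partial_r\partial_sG$, and integration over the square leaves only the corner values. With $w=|u|^2u$, these are
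$$G(0,0)=G(h,h)=\int w(x)\,\bar u(x-h)\,dx,\qquad G(h,0)=G(0,h)=\int\bar w(x)\,u(x+h)\,dx .$$
Therefore
$$Q'(u)[iu_{xx}]=-\frac4{h^2}\operatorname{Re}\bigl(iG(0,0)-iG(h,0)\bigr)=-\frac4{h^2}\bigl\langle iw,\ u(\cdot-h)+u(\cdot+h)\bigr\rangle .$$
Since $\langle iw,u\rangle=0$, we may subtract $2u$ from the second entry. The result is $4\langle\partial_h(iw),\partial_hu\rangle$. ∎

**Proposition 3.** *Inequality (2) holds for all $u_0\in B$.*

*Proof.* Approximating $u_0$ and $f$ by their Fourier partial sums, we may assume that $u$ and $f$ are smooth and that (5) holds. Put $f_h=M^*Mf$ and define
$$E=\|\partial_hu\|^2-\frac\kappa2\,Q(u)+2\langle iu,f_h\rangle .$$
Let $D=\|\partial_hu\|$. By (6) and (7),
$$\mu\le C(1+D),\qquad |E-D^2|\le C(1+D). \tag{9}$$

Write (1) as $u_t=-iu_{xx}+v$, where $v=f-\gamma u-i\kappa w$ and $w=|u|^2u$. Using (8) and $\partial_h=\partial_xM$, we find
$$\begin{aligned}
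\tfrac{d}{dt}D^2&=-2\gamma D^2-2\kappa\langle\partial_h(iw),\partial_hu\rangle+2\langle\partial_hf,\partial_hu\rangle,\\
\tfrac{d}{dt}Q(u)&=-4\langle\partial_h(iw),\partial_hu\rangle+Q'(u)[v],\\
\tfrac{d}{dt}\langle iu,f_h\rangle&=-\langle\partial_hf,\partial_hu\rangle+\langle iv,f_h\rangle .
\end{aligned}$$
The terms containing $\partial_h(iw)$ and $\partial_hf$ cancel in $E'$, leaving
$$E'=-2\gamma D^2-\frac\kappa2\,Q'(u)[v]+2\langle iv,f_h\rangle. \tag{10}$$

Apply (7) to $f-\gamma u$ with $p=2$, and to $i\kappa w$ with $p=4$. This gives
$$|Q'(u)[v]|\le C\mu\,(1+\|u\|_4^4).$$
Next, $|f_h|^2\le M^*(|Mf|^2)$, so
$$\|uf_h\|^2\le\int M(|u|^2)\,|Mf|^2\le\mu\|f\|^2 .$$
Hence
$$|\langle iv,f_h\rangle|\le C+\|u\|_4^2\,\|uf_h\|\le C(1+\mu+\|u\|_4^4).$$
Inserting these bounds and (9) into (10), we obtain
$$E'+2\gamma E\le C(1+\|u\|_4^4)(1+D).$$

By (9), there is a constant $C_0=C_0(\gamma,R)$ such that $Y=(E+C_0)^{1/2}$ is well defined and comparable to $1+D$. Then
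$$Y'+\gamma Y\le C(1+\|u\|_4^4).$$
Integrating, and using (5) on unit intervals, gives $Y(t)\le e^{-\gamma t}Y(0)+C$. This is (2). ∎

## 3. The attractor

Since $h\|\partial_hu_0\|\le2R$, Proposition 3 implies
$$\|a(\cdot+h)-a\|\le C(h+e^{-\gamma t})\qquad\text{for } a\in S(t)B,\quad t\ge0,\quad 0<h\le1. \tag{11}$$

Each $S(t)$ is a homeomorphism of $L^2$. So the sets $S(t)B$, $t\in\mathbb R$, are closed and connected, and they decrease as $t$ increases. Their intersection
$$\mathcal A=\bigcap_{t\in\mathbb R}S(t)B$$
is closed, and $S(t)\mathcal A=\mathcal A$ for all $t$. Letting $t\to\infty$ in (11) gives $\|\partial_ha\|\le C$ for all $a\in\mathcal A$ and $0<h\le 1$. Thus $\mathcal A$ is bounded in $H^1$, and hence compact in $L^2$.

Let $t_n\to\infty$ and $a_n\in S(t_n)B$. By (11), and because translation is continuous on each of finitely many initial terms,
$$\sup_n\|a_n(\cdot+h)-a_n\|\to0\qquad\text{as }h\to0 .$$
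By the Kolmogorov–Riesz criterion, a subsequence converges in $L^2$. Its limit lies in every $S(t)B$, hence in $\mathcal A$. Therefore $\mathcal A$ is nonempty and attracts $B$ uniformly. Since $B$ is absorbing, $\mathcal A$ attracts every bounded set.

Suppose that two disjoint open subsets of $L^2$ cover $\mathcal A$. For large $t$ they also cover the connected set $S(t)B\supset\mathcal A$, so only one of them meets $\mathcal A$. Thus $\mathcal A$ is connected in $L^2$.

## 4. Regularity

In this section, $L^\infty H^s$ means $L^\infty(\mathbb R;H^s(\mathbb T))$. Let
$$\mathcal Z=\{a\in L^\infty H^1:\ a_t\in L^\infty H^{-1}\},$$
with its natural norm. Multiplication is bounded from $H^1\times H^{\pm1}$ to $H^{\pm1}$. Mollifying in time then shows that $\mathcal Z$ is an algebra, that $\|ab\|_{\mathcal Z}\le C\|a\|_{\mathcal Z}\|b\|_{\mathcal Z}$, and that the product rule holds for $\partial_t$.

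**Lemma 4.** *Let $V$ be real-valued, and suppose $\|V\|_{L^\infty(\mathbb R\times\mathbb T)}+\|W\|_{\mathcal Z}\le K$. If $y,F\in L^\infty L^2$ satisfy*
$$y_t+\gamma y+iy_{xx}+iVy+iW\bar y=F\qquad\text{on }\mathbb R\times\mathbb T, \tag{12}$$
*then*
$$\|y\|_{L^\infty L^2}\le C(\gamma,K)\bigl(\|y\|_{L^\infty H^{-1}}+\|F\|_{L^\infty L^2}\bigr).$$

*Proof.* Here constants depend on $\gamma$ and $K$. Put
$$N=\|y\|_{L^\infty L^2},\qquad n=\|y\|_{L^\infty H^{-1}},\qquad m=\|F\|_{L^\infty L^2}.$$
We may assume $m\le N$. Then $\|y_t+iy_{xx}\|\le CN$, so $e^{it\partial_x^2}y$ is Lipschitz with values in $L^2$. This justifies the identity
$$\frac{d}{dt}\|y\|^2+2\gamma\|y\|^2=\operatorname{Re}\Bigl(2i\int\bar Wy^2\Bigr)+2\langle F,y\rangle. \tag{13}$$
We show that the first term on the right is a time derivative, up to lower-order errors.

Let $\phi=(1+\partial_x)^{-1}y$. Then $\|\phi\|\le n$ and $\|\phi\|_{H^1}\le N$, so
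$$\|\phi\|_\infty\le C(nN)^{1/2}.$$
Also $\phi_t=-i\phi_{xx}+\rho$ with $\|\rho\|\le CN$. In particular, $\phi\in\mathcal Z$.

Set $J=\int\bar W\phi^2$. Differentiate, integrate by parts once, and use $\phi_x^2=(y-\phi)^2=y^2+\phi(\phi-2y)$. This gives
$$J'-2i\int\bar Wy^2=\int\bar W_t\,\phi^2+2\int\phi\,\bigl(i\bar W_x\phi_x+i\bar W(\phi-2y)+\bar W\rho\bigr).$$
The first integral on the right is a pairing of $H^{-1}$ with $H^1$, and $\|\phi^2\|_{H^1}\le2\|\phi\|_\infty N$. In the second integral, the bracket has $L^1$ norm at most $CN$. So the right side is bounded in modulus by $Cn^{1/2}N^{3/2}$. The same bound holds for $J$ itself.

By (13), the function $\Phi=\|y\|^2-\operatorname{Re}J$ therefore satisfies, almost everywhere,
$$\Phi'+2\gamma\Phi\le Cn^{1/2}N^{3/2}+2mN .$$
It is bounded and Lipschitz on $\mathbb R$, so we may multiply by $e^{2\gamma t}$ and integrate from $-\infty$. Using the bound on $J$ again, we get
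$$N^2\le C(n^{1/2}N^{3/2}+mN).$$
Young's inequality gives $N\le C(n+m)$. ∎

**End of the proof of the theorem.** Let $u(t)=S(t)u_0$ with $u_0\in\mathcal A$. By Section 3, $\|u(t)\|_{H^1}\le C$ for all $t\in\mathbb R$. Equation (1) then gives $\|u\|_{\mathcal Z}\le C$.

*Step 1: a difference in time.* Let $\tilde u=u(\cdot+\tau,\cdot)$ and $y=\tilde u-u$. Since
$$|\tilde u|^2\tilde u-|u|^2u=(|\tilde u|^2+|u|^2)\,y+\tilde uu\,\bar y,$$
the function $y$ solves (12) with $V=\kappa(|\tilde u|^2+|u|^2)$, $W=\kappa\tilde uu$ and $F=0$. The bound on $u_t$ gives $\|y\|_{L^\infty H^{-1}}\le C|\tau|$, and Lemma 4 improves this to $\|y\|_{L^\infty L^2}\le C|\tau|$. Hence
$$\|u_t\|_{L^\infty L^2}\le C.$$
By (1), $\|u\|_{L^\infty H^2}\le C$. In particular, $u_x$ is bounded on $\mathbb R\times\mathbb T$.

*Step 2: a difference in space.* Differentiating (1) in time shows that $u_t$ solves (12) with $V=2\kappa|u|^2$, $W=\kappa u^2$ and $F=0$. Therefore $y=\partial_hu_t$ solves (12) with the same $V$ and $W$, and with
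$$F(t,x)=-i(\partial_hV)\,u_t(t,x+h)-i(\partial_hW)\,\bar u_t(t,x+h).$$
By Step 1, uniformly in $h$,
$$\|F\|_{L^\infty L^2}\le C,\qquad \|y\|_{L^\infty H^{-1}}\le\|u_t\|_{L^\infty L^2}\le C .$$
Applying Lemma 4 and letting $h\to0$ gives $\|u_t\|_{L^\infty H^1}\le C$.

*Step 3: conclusion.* Equation (1) can be written as
$$(\gamma+i\partial_x^2)(u-g)=-u_t-i\kappa|u|^2u .$$
The right side is bounded in $L^\infty H^1$, so $\|u(t)-g\|_{H^3}\le C$ for almost every $t$. This extends to every $t$, because $u$ is continuous in $L^2$ and closed balls of $H^3$ are closed in $L^2$. Taking $t=0$ proves (3).

By (3) and Rellich's theorem, $\mathcal A$ is relatively compact in $H^2$. It is closed in $L^2$, hence in $H^2$, so it is compact in $H^2$. The $H^2$ and $L^2$ topologies therefore coincide on $\mathcal A$, and $\mathcal A$ is connected in $H^2$. Invariance and attraction were proved in Section 3. ∎

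**Remark.** By (3), for $2<s\le3$ a point of $\mathcal A$ belongs to $H^s$ if and only if $f\in H^{s-2}$. So the exponent $2$ in the theorem is optimal, as noted in [12].

## Appendix. Proof of Proposition 1

This material is standard and is included for completeness. The $L^4$ estimate goes back to Zygmund [17] and Bourgain [1].

**Linear estimates.** Let $U(t)=e^{-it\partial_x^2}$ and $I=[-\delta/2,\delta/2]$, with $0<\delta\le1$. For $\varphi=\sum c_ke^{ikx}$, the $a$-th Fourier coefficient of $|U(t)\varphi|^2$ is
$$m_a(t)=e^{ia^2t}\sum_kc_{k+a}\bar c_k\,e^{2iakt}.$$
For $|a|\le\delta^{-1/2}$, use $|m_a|\le\sum|c_k|^2$. For larger $|a|$, cover $I$ by intervals of length $\pi/|a|$ and use orthogonality to get
$$\int_I|m_a|^2\le\Bigl(\delta+\frac{\pi}{|a|}\Bigr)\sum_k|c_{k+a}c_k|^2 .$$
Summing in $a$ gives
$$\|U(t)\varphi\|_{L^4(I\times\mathbb T)}\le C\delta^{1/8}\|\varphi\| .$$

By duality, the operator $\mathcal DF(t)=\int_0^tU(t-s)F(s)\,ds$ is bounded from $L^{4/3}(I\times\mathbb T)$ to $C(I;L^2)$. Composing the $L^4$ estimate with its dual shows that $F\mapsto\int_IU(t-s)F(s)\,ds$ has norm at most $C\delta^{1/4}$ from $L^{4/3}$ to $L^4$.

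We use the Christ–Kiselev lemma [4; 15, Lemma 2.4]. It states that if an integral operator with a continuous operator-valued kernel is bounded from $L^p(I;X_1)$ to $L^q(I;X_2)$, where $X_1,X_2$ are Banach spaces and $1<p<q<\infty$, then restricting the kernel to $s<t$ increases the norm by at most a factor $C_{p,q}$. Apply it to Fourier truncations of $U(t-s)$, in each time direction, and pass to the limit. This gives
$$\|\mathcal DF\|_{L^4(I\times\mathbb T)}\le C\delta^{1/4}\|F\|_{L^{4/3}(I\times\mathbb T)} .$$

**Local theory.** Take $\delta$ small, depending only on $\gamma$ and on bounds for $\|u_0\|$ and $\|f\|$. Then
$$u\mapsto U(t)u_0+\mathcal D\bigl(f-\gamma u-i\kappa|u|^2u\bigr)$$
is a contraction from the unit ball of $L^4(I\times\mathbb T)$ into the ball of radius $1/2$. The same estimates on shorter intervals give uniqueness among all $L^4$ solutions.

The map is a continuous real polynomial in $(u,u_0,f)$. By the implicit function theorem (see, e.g., [2]), its fixed point depends smoothly on $(u_0,f)$ in $L^4$, and hence in $C(I;L^2)$.

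If $u_0$ and $f$ are smooth, translation invariance now shows that $\xi\mapsto u(\cdot,\cdot+\xi)$ is smooth with values in $C(I;L^2)$. So $u$ is smooth in $x$, and by (1) also in $t$.

**Global theory.** Smooth solutions satisfy
$$\frac d{dt}\|u\|^2+2\gamma\|u\|^2=2\langle f,u\rangle .$$
This gives (4), which extends to all solutions by density. The local construction can therefore be iterated in both time directions, with continuous dependence on $(u_0,f)$. Uniqueness gives the group property.

Finally, if $\|u_0\|\le R$ and $\|f\|\le\gamma R$, then (4) gives $\|u(t)\|\le R$ for $t\ge0$. A single step length $\delta(\gamma,R)$ then works for all positive times, and the $L^4$ norm on each step is at most $1$. This proves (5). ∎
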